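\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\cc{\mathbb C}\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\nn{\mathbb N}
\def\hh{\mathbb H}\def\cp{\mathbb{CP}}\def\la{\lambda}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\mcm{\mathcal M}\def\mcc{\mathcal C}\def\mcl{\mathcal L}
\def\mcr{\mathcal R}\def\mct{\mathcal T}
\title{On branching of spectral curves of double confluent Heun equations,
grafting and determinantal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
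\maketitle

\begin{abstract}
The special double confluent Heun equations of the model of Josephson junction
that have a polynomial solution form algebraic curves
$\Gamma_\ell\subset\cc^2_{\la,\mu}$, $\ell\in\nn$. A.~Glutsyuk proved that these
spectral curves are smooth for $\mu\ne0$, and with I.~V.~Netay he found their
genus. We prove the stronger statement that all non-zero roots of the
discriminant of the spectral polynomial are simple. Thus for each $\mu\neq0$ at
most one pair of eigenvalues collides, and this happens for exactly
$2\lfloor\ell^2/4\rfloor$ values of $\mu$. We prove simplicity for every integer
value of the remaining parameter of the double confluent Heun equation, which
includes the Ince equation. Outside the Ince case we deduce irreducibility, a
genus formula, and that the monodromy group is the full symmetric group. We also
show that Glutsyuk's determinantal surfaces are algebraically isomorphic to the
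complement of two Ince spectral curves in $\cc^*\times\cp^1$, and we count the
punctures of each of their fibers. The proofs use grafting of projective
structures, an integral positivity identity and the Schwarz lemma.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{The spectral curves. Outline of the results}

We study the double confluent Heun equations
\begin{equation}\label{heun}
z^2E''+\bigl((2-\ell-\nu)z+\mu(1-z^2)\bigr)E'+\bigl(\la+\mu(\ell-1)z\bigr)E=0,
\qquad \ell\in\nn .
\end{equation}
For $\nu=1$ this is the special family that V.~M.~Buchstaber and
S.~I.~Tertychnyi \cite{bt} associated with the overdamped Josephson junction.
For $\nu=0$ it is Ince's form of the Whittaker--Hill equation, see \cite{hv}.
On polynomials of degree less than $\ell$ the left-hand side acts as $H+\la$,
where
$$Hz^j=\mu jz^{j-1}+j(j+1-\ell-\nu)z^j+\mu(\ell-1-j)z^{j+1}.$$
For $\mu\ne0$ a polynomial solution exists exactly on the {\it spectral curve}
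$$\Gamma_{\ell,\nu}=\{Q_{\ell,\nu}=0\}\subset\cc^2_{\la,\mu},\qquad
Q_{\ell,\nu}(\la,\mu)=\det(H+\la).$$
Set $\Gamma^o_{\ell,\nu}=\Gamma_{\ell,\nu}\setminus\{\mu=0\}$.

A.~Glutsyuk and I.~V.~Netay \cite{gn} proved that $\Gamma_\ell=\Gamma_{\ell,1}$
is irreducible and reduced Netay's conjectural genus formula to smoothness of
$\Gamma^o_{\ell,1}$. Glutsyuk proved smoothness, and hence the formula, in
\cite[theorems 1.5, 1.6]{g}, by means of the so-called determinantal surfaces.

Smoothness leaves open how many roots $\la$ can merge at one point, and how many
such points can lie over one value of $\mu$. Our main result, stated in
Subsection 1.2, answers both questions for every integer $\nu$. Its proof does
not use \cite{gn,g}, and it implies the three results just quoted. In
Subsection 1.3 we apply it to the determinantal surfaces.

\subsection{Simplicity of the discriminant. Genus and monodromy}

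For $\nu\in\zz$ set
$$\delta=\left\lfloor\tfrac14\max(\ell-|\nu|,0)^2\right\rfloor,\qquad
N=\binom\ell2-\delta .$$

\begin{theorem}\label{main}
For every $\ell\in\nn$ and $\nu\in\zz$ the discriminant of $Q_{\ell,\nu}$ in
$\la$ equals $\mu^{2\delta}\mcr_{\ell,\nu}(\mu^2)$, where $\mcr_{\ell,\nu}$ is a
polynomial of degree $N$ with $N$ distinct roots, none of them in $[0,+\infty)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\nu\in\zz$.

1) The curve $\Gamma^o_{\ell,\nu}$ is smooth. For exactly $2N$ values
$\mu\ne0$ the polynomial $Q_{\ell,\nu}(\cdot,\mu)$ has one double root and
$\ell-2$ simple roots. For all other $\mu\neq0$ its roots are simple.

2) If $\nu\ne0$, then $\Gamma_{\ell,\nu}$ is irreducible of geometric genus
$\binom{\ell-1}2-\delta$, and the monodromy group of its projection to the
$\mu$-axis is the symmetric group on $\ell$ letters.
\end{corollary}

For the Josephson curve $\Gamma_\ell$ one has $N=\lfloor\ell^2/4\rfloor$, and
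the genus is $\lfloor(\ell-2)^2/4\rfloor$, which is Netay's formula.

\begin{example}
For $\ell=3$ and $y=\la-\nu$ one has
$Q_{3,\nu}=y^3-y^2-(\nu^2+4\mu^2)y+\nu^2$. Up to constant factors,
$\mcr_{3,0}=16\mu^2+1$ and $\mcr_{3,1}=16\mu^4+13\mu^2+8$. For
$\nu^2=-\frac1{27}$ and $\mu^2=-\frac2{27}$ we get $Q_{3,\nu}=(y-\frac13)^3$.
So simplicity fails for some complex $\nu$.
\end{example}

\subsection{The determinantal surfaces: algebraic parametrization and punctures}

The {\it determinantal surface} $S^o_{\ell,\pm}$ of \cite{g} consists of those
$(\chi,a,s)\in\cc^3$ with $s\ne0$ for which the system
\begin{equation}\label{sys}
Y'=\left(\frac1{z^2}\begin{pmatrix}-\frac s2&-s\chi\\0&0\end{pmatrix}
+\frac1z\begin{pmatrix}\ell-\chi a&-\frac a2\\ \frac a2&\chi a\end{pmatrix}
+\begin{pmatrix}0&0\\ s\chi&\frac s2\end{pmatrix}\right)Y
\end{equation}
has a non-zero polynomial solution with $Y_2(z)=\pm z^\ell Y_1(1/z)$. By
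\cite[subsection 2.4, theorems 1.13, 1.14]{g}, these are smooth algebraic
surfaces exchanged by $(\chi,a)\mapsto(-\chi,-a)$, and each fiber
$\{s=\rm const\}$ is a smooth irreducible rational curve of degree $2\ell+1$.
It is also shown there that the fibers have at most $2\ell+1$ punctures, and
that the surface is biholomorphic to the complement of an analytic curve in
$\cc^*\times\cp^1$. That curve is not determined in \cite{g}.

Set $\mu=s/2$. Define linear forms $c_k=c_{-k}$ in $(c_0,c_1)$ by
$kc_k=\mu(c_{k+1}-c_{k-1})$, and put
$$D_n=\det(c_{i-j})_{i,j=1}^n,\qquad D'_n=\det(c_{i-j+1})_{i,j=1}^n .$$

\begin{theorem}\label{surf}
1) The formulas
$$\chi=\mp(-1)^\ell\frac{D'_\ell}{2D_\ell},\qquad
a=\mp(-1)^\ell s\,\frac{D'_{\ell+1}}{D_{\ell+1}}$$
define an isomorphism of algebraic surfaces
$(\cc^*_s\times\cp^1_{[c_0:c_1]})\setminus\{D_\ell D_{\ell+1}=0\}\to
S^o_{\ell,\pm}$.

2) The curves $\{D_\ell=0\}$ and $\{D_{\ell+1}=0\}$ are disjoint and smooth.
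They are isomorphic over the $\mu$-axis to $\Gamma^o_{\ell,0}$ and
$\Gamma^o_{\ell+1,0}$.

3) The number of punctures of the $s$-fiber is $2\ell+1$ minus the number of
those $n\in\{\ell,\ell+1\}$ for which $\mcr_{n,0}(s^2/4)=0$. It is always at
least $2\ell-1$, and it equals $2\ell+1$ for real $s$.
\end{theorem}

\subsection{Historical remarks}

Collisions of eigenvalues were computed numerically by G.~Blanch and
D.~S.~Clemm \cite{bc} for the Mathieu equation, and by B.~Shapiro and M.~Tater
\cite{st} for the quasi-exactly solvable sextic. Reducibility of general Jacobi
pencils is studied in \cite{sh}. A.~Eremenko, A.~Gabrielov, G.~Mondello and
D.~Panov \cite{egmp} described the Lam\'e spectral curves through flat surfaces.
The configurations in our Lemma \ref{flat} are of the same kind.

Building differential equations by gluing surfaces with logarithmic ends goes
back to R.~Nevanlinna \cite{nev}. Grafting is due to W.~Thurston. S.~Gupta and
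M.~Mj \cite{gm} extended it to irregular singularities on surfaces of negative
Euler characteristic, which excludes our annulus. Proposition \ref{pos} and
Lemma \ref{proper} are analogues of the theorems of K.~Scannell and M.~Wolf
\cite{sw} and of H.~Tanigawa \cite{tan} on compact surfaces, and we prove them
directly. The integral over a triangle in Proposition \ref{pos} is modelled on
G.~Faltings' argument \cite{f}. C.~McMullen \cite{mcm} applied the Schwarz lemma
to complex shears. The link between Toeplitz determinants of Bessel functions,
orthogonal polynomials and Painlev\'e III is classical, see \cite{fw}.

\subsection{Plan of proof of main results}

In Subsection 2.2 we show that the discriminant is divisible by $\mu^{2\delta}$
and has degree $\binom\ell2$ in $\mu^2$. It then suffices to exhibit $N$
ramification points with distinct non-zero values of $\mu^2$.

In Subsection 2.3 we construct Heun equations by gluing ideal triangles and
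strips. In Subsection 2.4 we show that the direction ``$\mu$ is fixed'' has
slope in the upper half-plane $\hh$ in the gluing parameters. In Subsection 2.5
we turn this into a global monotonicity inequality. In Subsection 2.6 we find
$N$ cells in the spectral curve, each a copy of $\hh$. A ramification point in a
cell is a fixed point of a self-map of $\hh$, and the Schwarz lemma provides
one. Subsections 2.7 and 2.8 show that the resulting values of $\mu^2$ are
distinct. Theorem \ref{surf} is proved in Section 3.

\subsection{Open problems}

We do not settle the following two questions.

\begin{problem}
For real non-integer $\nu$ and $\mu\neq0$, is every root of
$Q_{\ell,\nu}(\cdot,\mu)$ at most double?
\end{problem}

\begin{problem}
Are $\mcr_{\ell,0}$ and $\mcr_{\ell+1,0}$ coprime? Equivalently, does every
fiber of $S^o_{\ell,\pm}$ have at least $2\ell$ punctures?
\end{problem}

\section{Proof of main results}

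Reversing the basis $z^j$ changes the sign of $\nu$ and adds a scalar to $H$.
So we assume $\nu\ge0$ and $\ell\geq2$.

\subsection{Background material: subdominant solutions and grafting}

Set $z=e^{-x}$, $\mu=e^t$, $y_\pm=e^{t\pm x}$ and
$\psi=z^{(1-\ell-\nu)/2}e^{-\mu(z+1/z)/2}E$. Equation (\ref{heun}) becomes
\begin{equation}\label{schr}
\psi''=V\psi,\qquad
V=\tfrac14(y_+^2+y_-^2)-\tfrac12(\theta_+y_++\theta_-y_-)-\kappa,
\end{equation}
with $\theta_\pm=\ell\pm\nu$ and
$\kappa=\la+\frac12\mu^2-\frac14(\ell+\nu-1)^2$. We will also consider
(\ref{schr}) with arbitrary $\theta_\pm\in\cc$.

The {\it vertices} are the following horizontal directions to infinity in the
$x$-plane, indexed by $j\in\zz$:
\begin{equation}\label{vert}
\begin{array}{lll}
\re x\to+\infty:& A_j:\ \im x=(2j-1)\pi-\im t,& P^+_j:\ \im x=2j\pi-\im t;\\
\re x\to-\infty:& B_j:\ \im x=(2j-1)\pi+\im t,& P^-_j:\ \im x=2j\pi+\im t.
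\end{array}
\end{equation}
Write $(y,\theta)$ for $(y_\pm,\theta_\pm)$ at the corresponding end. Each vertex
$a$ has a subdominant solution $\psi_a$, holomorphic in the parameters, with
\begin{equation}\label{as}
\psi_a=e^{-y/2}y^{\frac{\theta-1}2}\bigl(1+O(\tfrac1y)\bigr)\ \text{ at }P_j^\pm,
\qquad
\psi_a=e^{y/2}y^{-\frac{\theta+1}2}\bigl(1+O(\tfrac1y)\bigr)\ \text{ at }A_j,B_j.
\end{equation}
This holds within the angle $\frac{5\pi}4$ of the direction of $a$, locally
uniformly in the parameters. Moreover, let $t,\theta_\pm$ be bounded and
$r=M(1+|\kappa|)^{1/2}$ with $M$ large. Then in the same angle
\begin{equation}\label{lg}
\psi_a'/\psi_a=\pm\tfrac12y(1+\epsilon),\qquad|\epsilon|<10^{-2}
\quad\text{for }|y|\ge r.
\end{equation}
These are the Liouville--Green estimates \cite[chapters 6, 7]{olver}.

A ratio $f$ of independent solutions has Schwarzian $\{f,x\}=-2V$ and defines a
projective structure on the $x$-plane. It has a limit $f(a)$ at each vertex. The
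cross-ratios of these limits are the corresponding ratios of the Wronskians
$W_{ab}=W(\psi_a,\psi_b)$.

We use two triangulations $\mct_m$, $m=1,2$, of the plane with the above
vertices. Both are invariant under the shift $j\mapsto j+1$. Up to the shift,
their inner edges are
$$e_1=A_0B_0,\quad e_2=A_1B_0,\quad e_3=A_0A_1,\qquad
e_4=A_1P_0^-\ \ (m=1),\quad e_4=B_0B_1\ \ (m=2).$$
The boundary edges join neighbouring vertices. There are four triangles per
period.

Realize each triangle $T$ as an ideal hyperbolic triangle in a round disc with
projective coordinate $f$. For an oriented side $ab$ let
$u_T=\log\frac{f-f(a)}{f-f(b)}+\rm const$ be the coordinate that is real on the
side and equals $\pm\frac{i\pi}2$ at the third vertex. The sign is $+$ if $T$
lies on the left.

Call $\zeta=(\zeta_1,\dots,\zeta_4)\in\cc^4$ {\it admissible} if the numbers
$\beta_e=\im\zeta_e$ are non-negative and at most one of them is zero. At an
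inner edge $e$, with $T_-$ on the right and $T_+$ on the left, insert the
{\it finite lune} $\{0\le\im u\le\beta_e\}$, glued by
$u=u_{T_-}=u_{T_+}+\zeta_e$. To each boundary edge attach a half-plane, the
{\it infinite lune}. The horizontal lines of a lune are its {\it leaves}. Taking
$e^u$ as projective coordinate on the lunes, we obtain a simply connected
projective surface $S_m(\zeta)$ on which the shift acts. If $e=ab$, and $c,d$
are the third vertices of $T_-,T_+$, then
\begin{equation}\label{cr}
e^{\zeta_e}=-\frac{(f(d)-f(a))(f(c)-f(b))}{(f(d)-f(b))(f(c)-f(a))} .
\end{equation}
Let $\rho$ be the metric that is hyperbolic on the triangles and equals $|du|^2$
on the lunes. We use the following case of Thurston's theorem, see
\cite{kt}, \cite[theorem 10.6]{kp} and the exposition in \cite[section 2]{gm}.

\begin{theorem}\label{thur}
The convex hulls of the ideal boundaries of the maximal round discs in
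$S_m(\zeta)$ are the inner leaves of the lunes and the closed triangles. (Two
triangles merge if the lune between them has width zero.) On each hull, $\rho$
equals the Poincar\'e metric of its disc. In particular, the projective
structure determines the lunes.
\end{theorem}

\subsection{The discriminant at zero and at infinity}

A constant diagonal conjugation turns $H$ into a real symmetric Jacobi pencil
in $\mu$. Hence the roots $\la$ are real and simple for real $\mu\ne0$, and they
are holomorphic at $\mu=0$ by Rellich's theorem. At infinity they are
meromorphic and grow linearly with distinct slopes. So the discriminant is an
even polynomial in $\mu$ of degree $\ell(\ell-1)$.

At $\mu=0$ the roots $\la_j=j(\ell+\nu-1-j)$, $0\le j<\ell$, coincide only in the
pairs with $j+j'=\ell+\nu-1$. The differences $h=j'-j$ are the positive numbers
among $\ell-\nu-1,\ \ell-\nu-3,\dots$, and their sum is $\delta$.

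\begin{lemma}\label{zero}
The two roots of such a pair differ by $O(\mu^h)$. Hence $\mu^{2\delta}$ divides
the discriminant.
\end{lemma}

\begin{proof}
This is the usual reduction for Hill operators, cf.\ \cite{dm}. A polynomial
solution gives $\psi=\sum C_pe^{px}$ with $p\in\frac h2+\zz$, and
$$(p^2+\kappa)C_p=\sum_{0<|q|\le2}V_qC_{p-q},\qquad V_q=O(\mu^{|q|}).$$
For both roots $\kappa$ is close to $-h^2/4$. Eliminate the $C_p$ with
$p\ne\pm\frac h2$ by a Neumann series. The remaining $2\times2$ system has equal
diagonal entries, since the matrix is invariant under $(p,p')\mapsto(-p',-p)$.
Its determinant is $(\kappa+h^2/4-\epsilon_0)^2-\epsilon_+\epsilon_-$, where
$\epsilon_0=O(\mu^2)$ and $\epsilon_\pm=O(\mu^h)$ are holomorphic in $\kappa$.
So both roots satisfy $\kappa+h^2/4-\epsilon_0=O(\mu^h)$. The left side has
derivative close to $1$ in $\kappa$, and the lemma follows.
\end{proof}

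\subsection{Realization of grafted surfaces by Heun equations}

Let $\Sigma(a)$ be the sum of $\zeta_e$ over the inner edges issuing from a
vertex $a$.

\begin{proposition}\label{real}
For admissible $\zeta$ the surface $S_m(\zeta)$ is the $x$-plane with the
projective structure of a unique equation (\ref{schr}), in such a way that the
shift is $x\mapsto x+2\pi i$ and the vertices keep their names. One has
\begin{equation}\label{theta}
2\pi i\theta_+=\Sigma(A_0)-\Sigma(P_0^+),\qquad
2\pi i\theta_-=\Sigma(B_0)-\Sigma(P_0^-).
\end{equation}
Near each admissible point, $\zeta\mapsto(t,\kappa,\theta_+,\theta_-)$ is the
restriction of a biholomorphism whose inverse is given by (\ref{cr}).
\end{proposition}

\begin{proof}
{\it The ends.} Orient the edges at a vertex $a$ away from $a$. On every lune at
$a$, the difference $u-\log(f-f(a))$ tends exponentially fast to a constant at
$a$. So $\log(f-f(a))$ maps the part of the surface near $a$ biholomorphically
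onto a left half-plane.

Each end of the annulus $S_m(\zeta)/\zz$ is therefore covered by four
half-planes, two for the vertices and two infinite lunes. They overlap
cyclically in quadrants. After a choice of signs their coordinates $u$ differ by
constants and exponentially small terms. Average these coordinates by a
partition of unity with gradient $O(1/|u|)$. This gives a diffeomorphism of the
end onto a neighbourhood of $\infty\in\cc$ with Beltrami coefficient $O(1/|u|)$.
By the Teichm\"uller--Wittich--Belinskii theorem \cite[section V.6]{lv}, the end
is a puncture, and it has a holomorphic coordinate $y$ with $y/u\to1$. Choose the
common sign so that $y\to+\infty$ at $P^\pm_j$.

Thus the annulus is $\cc^*$. We fix $x$ and $t$ by requiring
$e^{t\pm x}\sim y$ at the two ends, with $\im(t\pm x)\to0$ at $P_0^\pm$. In each
of the four charts $f$ is a M\"obius function of $e^u$, so
$\{f,x\}=-\frac12u_x^2+\{u,x\}$. By the Cauchy estimates this is
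$-\frac12y^2(1+o(1))$. Hence $V=-\frac12\{f,x\}$ is a Laurent polynomial in $e^x$
of the form (\ref{schr}). The solution $(f-f(a))/\sqrt{f'}$ decays at $a$, so on
the lune of an edge $ab$ we have $u=\log(\psi_a/\psi_b)+\rm const$.

{\it The exponents.} Orient a right boundary edge from $A$ to $P$. By
(\ref{as}), its coordinate is $y_+-\theta_+(t+x)+C+o(1)$ with a constant $C$. The
coordinates $u_T$ of two sides of $T$ issuing from $a$ agree asymptotically at
$a$. Crossing the lune $e$ from right to left subtracts $\zeta_e$. Therefore
$$C(A_1P_1^+)=C(A_1P_0^+)+\Sigma(A_1),\qquad
C(A_0P_0^+)=C(A_1P_0^+)+\Sigma(P_0^+).$$
Shift invariance gives $C(A_1P_1^+)=C(A_0P_0^+)+2\pi i\theta_+$. This proves the
first formula in (\ref{theta}). The second follows by $x\mapsto-x$.

{\it Dependence on $\zeta$.} Map $S_m(\zeta^0)$ onto a nearby $S_m(\zeta)$ by
real-affine maps on the finite lunes and by the identity elsewhere. If
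$\beta^0_e=0$, first widen that lune by a small angle. The added strip lies in an
adjacent triangle and in the two lunes beyond it, and we deform those lunes away
from the strip. The construction, and the analysis of the ends, then apply to a
full neighbourhood of $\zeta^0$ in $\cc^4$.

The Beltrami coefficient is $O(|\zeta-\zeta^0|)$. Its support has finite area in
the cylinder $\cc/2\pi i\zz$, since the strips have width $O(1/|y|)$ at the ends.
Solve the Beltrami equation by the Neumann series. Up to a constant, the new
coordinate is $x$ plus the Cauchy transform, on the cylinder, of a function that
is small in $L^1\cap L^p$ for some $p>2$. So it is uniformly close to $x$. The
map preserves $u$ deep inside the infinite lunes, hence $t$ is continuous. It is
projective on an open set, hence $V$ is continuous.

Finally, (\ref{cr}) gives a holomorphic local left inverse of this continuous
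map. By invariance of domain that inverse is injective on an open set of
$\cc^4$, hence biholomorphic there.
\end{proof}

\subsection{A positivity identity}

A dot denotes $\partial/\partial\kappa$ at fixed $x,t,\theta_\pm$.

\begin{proposition}\label{pos}
At every admissible point, $\im\bigl(\dot\zeta_1\overline{\dot\zeta_3}\bigr)>0$.
Thus $\tau=\dot\zeta_1/\dot\zeta_3$ takes values in $\hh$. It is holomorphic on
$\hh^4$ and continuous on the admissible set.
\end{proposition}

\begin{proof}
Normalize $f$ by fixing its values at the vertices of a triangle $T$, and write
$\dot f=v(f)$. Differentiating $\{f,x\}=-2V$ gives $v'''df^2=2dx^2\neq0$. In the
coordinate $u=u_T$ of a side $e=ab$, the field $v\,\partial_f$ is
$X\partial_u$ with $X=\dot u$, and $v'''df^2=(X'''-X')du^2$. The two triangles at
an inner edge give functions related by $X_+=X_--\dot\zeta_e$.

Set $g_e=\dot W_{ab}/W_{ab}$. It vanishes for boundary edges, by (\ref{as}).
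Near $a$, expand $\psi_b$ in $\psi_a$ and a neighbouring subdominant solution,
and do likewise near $b$. By (\ref{as}),
$$X=C-g_e+O(1/u)\ \text{ near }a,\qquad X=C+g_e+O(1/u)\ \text{ near }b,$$
with the same constant $C$. These estimates hold in sectors and may be
differentiated. On an infinite lune they hold in the whole half-plane. Hence
$\int X'du=2g_e$ along a leaf, all integrals below converge, and there are no
boundary terms at infinity. For an oriented leaf set
$$J(X)=\im\int\left(X'''\overline{X''}+\tfrac32X''\overline{X'}
+\tfrac12X'\overline X\right)du .$$
Reversing the orientation changes the sign of $J$.

{\it Triangles.} Let $f$ map the disc of $T$ onto $\hh$, and set $n=(\im f)^2$.
The form
$$\varpi=v'''\left(n\,\overline{v''}-n_{\bar f}\,\overline{v'}
+n_{\bar f\bar f}\,\overline v\right)df$$
is invariant under real M\"obius changes of $f$, and
$d\varpi=2i\,n|v'''|^2dA$. On a given side we may take $f=ie^u$, and then
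$\varpi=(X'''-X')(\overline{X''}-\frac12\overline X)du$. Integration by parts
gives $\im\int\varpi=J(X)$. So the sum of $J$ over the sides of $T$, oriented
with $T$ on the left, equals $2\iint_Tn|v'''|^2dA>0$.

{\it Lunes.} By Green's formula, $J(X)$ on the lower side of a lune minus $J(X)$
on its upper side equals
$$2\iint\left(|X'''|^2+\tfrac32|X''|^2+\tfrac12|X'|^2\right)dA\ge0 .$$
For an infinite lune $\{\im u\geq0\}$ the upper term is absent.

Add these quantities over one period, using $X_-$ in the finite lunes.
Everything cancels except the following terms on their upper sides:
$$J(X_+)-J(X_-)=-\tfrac12\im\Bigl(\overline{\dot\zeta_e}\int X'du\Bigr)
=\im(\dot\zeta_e\overline{g_e}).$$
Thus $\sum_e\im(\dot\zeta_e\overline{g_e})>0$. By (\ref{cr}),
$$\begin{array}{llll}
m=2:&\dot\zeta_1=2g_2-g_3-g_4,&\dot\zeta_2=g_3+g_4-2g_1,&
\dot\zeta_3=\dot\zeta_4=g_1-g_2;\\
m=1:&\dot\zeta_1=g_2-g_3+g_4,&\dot\zeta_2=g_3-g_4-g_1,&
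\dot\zeta_3=-\dot\zeta_4=g_1-g_2.
\end{array}$$
In both cases $\sum_e\dot\zeta_e\overline{g_e}
=\dot\zeta_1\overline{\dot\zeta_3}-\dot\zeta_3\overline{\dot\zeta_1}$. This
proves the proposition.
\end{proof}

\subsection{Properness and global monotonicity}

\begin{lemma}\label{proper}
On a set of admissible $\zeta$ where $t$, $\theta_\pm$ and all $\beta_e$ are
bounded, $\zeta$ is bounded.
\end{lemma}

\begin{proof}
Write $\rho$ also for the density of the metric with respect to $|dx|^2$. The
function $x$ is univalent on each maximal disc. So Theorem \ref{thur} and the
Kraus--Nehari bound for the Schwarzian of a univalent function give
\begin{equation}\label{kraus}
|V|\le\tfrac34\rho .
\end{equation}
Take $r$ as in (\ref{lg}), and let $K$ be the part of the cylinder where
$|y_\pm|<r$. We show that $K$ has $\rho$-area $O(r^2)$. The constants below do
not depend on $\zeta$.

Consider the infinite lune $L=\{\im u\ge0\}$ between the directions $\arg y=0$
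and $\arg y=\pi$; the other three are treated alike. By (\ref{lg}), $u$ extends
univalently to
$$U=\{|y|\ge r,\ -\tfrac\pi4\le\arg y\le\tfrac{5\pi}4\},
\qquad\text{with }|du/dy-1|<10^{-2}.$$
Let $u_*$ be its value at $y=ir$. If $\im u_*<-Cr$ with $C$ large, then $u(U)$
contains $\{\im u>-\pi\}$. The third vertex of the triangle adjacent to $L$
would then be a finite point of the $x$-plane, which is impossible. So
$\im u_*\ge-Cr$, and
\begin{equation}\label{sector}
L\supset\{|y|\ge C_1r,\ \tfrac\pi{16}\le\arg y\le\tfrac{15\pi}{16}\}.
\end{equation}
If $\im u_*$ were much larger than $C_1r$, then $L$ would contain the point
$y=C_1re^{-i\pi/16}$, which lies in the next infinite lune. Hence
$\im u_*=O(r)$. It follows that $L\setminus U$ lies in a disc
$|u-u_*|\le Cr$, so it has area $O(r^2)$.

Now take a leaf of a finite lune, going from $a$ to $b$. Let $x_a$ be its first
point with $|y|=C_1r$ at the end containing $a$, and let $x_b$ be its last such
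point at the end containing $b$. By (\ref{sector}) these points lie within the
angle $\frac\pi{16}$ of the directions of $a$ and $b$. The leaf meets $K$ only
between them. As $t$ is bounded, both points lie in a box
$|\re x|\le\log r+C$, $|\im x|\le C$, on which $|V|\le Cr^2$.

Rescale $\psi_a,\psi_b$ so that $|\psi|+|\psi'|/r=1$ at $x=0$. By Gronwall's
inequality this quantity lies between $e^{-Cr\log r}$ and $e^{Cr\log r}$ on the
box. By (\ref{lg}), $|\psi_a'|\le Cr|\psi_a|$ at $x_a$, and similarly for
$\psi_b$ at $x_b$. Therefore
$$\log|\psi_a/\psi_b|(x_a)\ge-Cr\log r,\qquad
\log|\psi_a/\psi_b|(x_b)\le Cr\log r .$$
So the leaf has length $O(r\log r)$ between $x_a$ and $x_b$, and the finite
lunes have area $O(r\log r)$ in $K$. The triangles have total area $4\pi$. This
proves the area bound.

For large $\kappa$ we have $|V|\ge|\kappa|/2$ on
$|\re x|\le\frac14\log|\kappa|$. Integrating (\ref{kraus}) over $K$ gives
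$|\kappa|\log|\kappa|=O(|\kappa|)$. Thus $\kappa$ is bounded, and so are $r$ and
the Wronskians.

It remains to bound $W_{ab}$ from below for each side $ab$ of a triangle. On
this side $|W_{ab}|=|\psi_a\psi_b|\rho^{1/2}\geq|\psi_a\psi_b||V|^{1/2}$. By
(\ref{sector}) the side contains an arc joining $|y|=C_1r$ to $|y|=2C_1r$ within
a bounded box. Suppose $W_{ab}\to0$ along a sequence with converging parameters.
Then in the limit the non-zero entire function $\psi_a\psi_bV$ vanishes on a
continuum, which is impossible. By (\ref{cr}), $\re\zeta$ is bounded.
\end{proof}

From now on $\theta_\pm=\ell\pm\nu$. The solutions of (\ref{theta}) are
\begin{equation}\label{coord}
\begin{gathered}
\zeta_1=\eta,\qquad \zeta_2=2\pi i(\ell-\nu)-\eta-m(w-i\pi),\\
\zeta_3=w+i\pi(2\nu-1),\qquad \zeta_4=(-1)^m(w-i\pi),
\end{gathered}
\end{equation}
with $(w,\eta)\in\cc^2$. Let $\mcm_m$ be the set of $(w,\eta)$ with
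$\beta_1,\beta_2,\beta_3>0$ and $\beta_4\ge0$. It is a tube over a convex set
$\Pi_m$ in the plane of $(\im w,\beta_1)$. One has $\im w\le\pi$ on $\mcm_1$ and
$\im w\ge\pi$ on $\mcm_2$.

For $0<\nu<\ell$ both tubes contain points with $\im w=\pi$. There $\beta_4=0$,
and two triangles form an ideal quadrilateral, which can be cut along either
diagonal. By (\ref{cr}), the points
\begin{equation}\label{wall}
(w,\eta)\in\mcm_2\quad\text{and}\quad
\bigl(w,\ \eta+\log(1+e^{\re w})\bigr)\in\mcm_1
\end{equation}
then give the same surface. We identify them and call this set the {\it wall}.

\begin{proposition}\label{mono}
The map $(t,\im w,\beta_1):\mcm_m\to\cc\times\Pi_m$ is a homeomorphism. For two
distinct points of $\mcm_m$ with the same $t$, the increments satisfy
\begin{equation}\label{ineq}
\Delta\beta_1\cdot\Delta\re w-\Delta\re\eta\cdot\Delta\im w>0 .
\end{equation}
In particular, $w$ is injective on each level set of $t$ in $\mcm_m$.
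\end{proposition}

\begin{proof}
By Proposition \ref{pos}, $\kappa\mapsto(\im w,\beta_1)$ has non-zero Jacobian.
So the map is a local homeomorphism, including at the wall. It is proper by
Lemma \ref{proper}. Hence it is a covering of a simply connected space by a
connected one, and thus a homeomorphism.

Join the two points by the lift of a straight segment in $\Pi_m$ at fixed $t$.
Along it $\im(d\eta\,\overline{dw})>0$, while $\beta_1$ and $\im w$ have constant
derivatives. Integration gives (\ref{ineq}).
\end{proof}

\subsection{Cells of the spectral curve. Existence of ramification points}

Set
$$Z=-e^\eta(1-e^w)^m=-e^{-\zeta_2}(1-e^{-w})^m .$$
By (\ref{wall}) this is a well-defined function on $\mcm_1\cup\mcm_2$. Let
$\mcc=\{Z=1\}$.

\begin{lemma}\label{flat}
At every point of $\mcc$ equation (\ref{heun}) has a polynomial solution.
\end{lemma}

\begin{proof}
Let $\xi=e^w/(e^w-1)$, and consider the values
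\begin{equation}\label{conf}
f(A_j)=j,\qquad f(B_j)=j+\xi,\qquad f(P_j^\pm)=\infty .
\end{equation}
Their cross-ratios (\ref{cr}) for $e_1,\dots,e_4$ are
$$-(1-\xi)^m,\qquad-\xi^{-m},\qquad-e^w,\qquad-e^{(-1)^mw}.$$
When $Z=1$ these are the numbers $e^{\zeta_e}$. The cross-ratios determine all
the $f(a)$ up to a M\"obius map. So one solution $\psi$ is subdominant at all
$P^\pm_j$. The angles in which (\ref{as}) holds for these vertices overlap and
cover both ends. Hence the corresponding $E$ is single-valued, bounded at $0$
and $O(z^{\ell-1})$ at $\infty$.
\end{proof}

Consider the integer triples $k=(k_0,k_1,k_2)$ with
$$k_1,k_2\ge0,\qquad k_1+k_2+mk_0=\ell-\nu-1,$$
where $m=2$ if $k_0\ge1$, and $m=1$ if $1-\nu\le k_0\le0$. Smaller $k_0$ are not
allowed. The number of these triples is
$$\sum_{j=1}^{\nu}\max(\ell-j,0)+\sum_{j\ge1}\max(\ell-\nu-2j,0)=N.$$
The {\it cell} $\mcc_k\subset\mcc\cap\mcm_m$ is given, with the principal
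logarithm, by
\begin{equation}\label{cell}
w=2\pi ik_0+\omega,\quad 0<\im\omega<\pi,\qquad
\eta=i\pi(2k_1+1)-m\log(1-e^\omega).
\end{equation}
On it $\zeta_2=i\pi(2k_2+1)+m\log(1-e^{-\omega})$. It lies over the interior of
the closed triangle $\triangle_k\subset\Pi_m$ given by
$$\im w=2\pi k_0+\alpha_0,\quad\beta_1=\pi(2k_1+1)+m\alpha_1,\qquad
\alpha_0,\alpha_1\ge0,\quad\alpha_0+\alpha_1\le\pi .$$
Over $\triangle_k$ all $\beta_e$ are at least $\pi$, except for
$\beta_4=\pi-\im w$ when $k_0=0$. Different triangles have disjoint interiors.

\begin{proposition}\label{exist}
Each cell contains a point $p_k$ at which $\dot Z=0$. At this point
$Q_{\ell,\nu}=\partial_\la Q_{\ell,\nu}=0$.
\end{proposition}

\begin{proof}
The function $\sigma=e^w/(1-e^w)$ identifies the cell with $\hh$. On the cell
$\dot Z=\dot w\,(\tau-m\sigma)$. So we need a fixed point of the holomorphic map
$F=\tau/m:\hh\to\hh$. Let $\dist$ be the hyperbolic distance. By Rouch\'e's
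theorem in the disc model, it suffices to show that
$\dist(F(\sigma),i)<\dist(\sigma,i)$ outside a compact set.

Suppose that the opposite inequality holds along a sequence with
$d=\dist(\sigma,i)\to\infty$. The Schwarz lemma for $\tau:\hh^4\to\hh$ gives
$$d\le\dist(F(\sigma),i)\le C+\max_e\dist(\zeta_e,i).$$
Each $\re\zeta_e$ is a linear combination of $\log|\sigma|$ and
$\log|1+\sigma|$, so it is $O(d)$. Thus $\dist(\zeta_e,i)=O(\log d)$ whenever
$\beta_e\ge\pi$. We conclude that $k_0=0$ and $\dist(\zeta_4,i)\ge d-C$.

On the other hand, $\zeta_4=i\pi-w$, and $\sigma\mapsto e^w$ is an isometry of
$\hh$. Hence
$$\dist(\zeta_4,i)\le\log\tfrac1{\beta_4}+2\log(1+|\re w|)+C,\qquad
d\ge\log\tfrac1{\beta_4}+|\re w|-C .$$
So $\re w$ is bounded and $\beta_4\to0$. A subsequence of the $\zeta$ then
converges to an admissible point. By Proposition \ref{pos}, $F(\sigma)$
converges in $\hh$ along it, a contradiction.

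By Proposition \ref{real} and Lemma \ref{flat}, near $p_k$ the cell is a smooth
curve in the $(\la,\mu)$-plane on which $Q_{\ell,\nu}$ vanishes. It is tangent to
$\partial/\partial\la$ at $p_k$. This gives the last assertion.
\end{proof}

\subsection{Location of the cells}

Reflect $S_m(\zeta)$ and rename $A_j$ as $A_{1-j}$ and $B_j$ as $B_{-j}$. The
result is $S_m(\zeta^*)$ with
$\zeta^*=(-\bar\zeta_2,-\bar\zeta_1,-\bar\zeta_3,-\bar\zeta_4)$. We call this the
{\it mirror symmetry}. By (\ref{vert}) and (\ref{coord}) it acts by
$$t\mapsto\bar t+i\pi,\qquad w\mapsto-\bar w,\qquad Z\mapsto\bar Z,$$
and it exchanges $k_1$ and $k_2$.

\begin{proposition}\label{strip}
One has $0<\im t<\pi$ on every cell.
\end{proposition}

\begin{proof}
First we show that $\im t\notin\pi\zz$ on $\mcc$. If $\im t=\pi n$, then $\mu$
is real, and so is $\la$. Then $x\mapsto\bar x$ preserves (\ref{schr}), and by
Theorem \ref{thur} it permutes the lunes. The pairs $A_iB_j$ joined by a lune are
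those with $i-j\in\{0,1\}$. But the reflection replaces $i-j$ by $2n-(i-j)$,
which does not preserve $\{0,1\}$.

Continue (\ref{cell}) along a vertical line with $\re w$ large and negative. By
(\ref{wall}) this is compatible with crossing the wall. Along the line $\beta_1$
is nearly constant, so $\beta_2$ grows as $\im w$ decreases.

Let $\nu\ge1$. Moving down this line joins any cell within $\mcc$ to a cell with
$k_0=1-\nu$. A small counterclockwise loop around $w=2\pi i(1-\nu)$ joins such a
cell with $k_1\ge1$ to the one with $k_1-1$. Along the loop $\beta_3$ is close
to $\pi$ and $\beta_1,\beta_2$ stay positive. So all cells lie in one connected
component of $\mcc$. On it $\im t$ stays in one interval $(\pi n,\pi(n+1))$, and
the mirror symmetry forces $n=0$.

Let $\nu=0$, so that $m=2$. Move up the same line until $\beta_2=0$. The limit
point is admissible, and there $e^{\zeta_2}=-\xi^{-2}>0$. Thus $\xi$ is
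imaginary, and the two triangles at $e_2$ form an ideal quadrilateral with
vertices $0,1,1+\xi,\xi$. The map $f\mapsto1-\bar f$ permutes the values
(\ref{conf}), and it carries each polygon or lune to one of the same kind and
width. So it defines an anticonformal automorphism of the surface that exchanges
$A_0$ with $A_1$ and $B_0$ with $B_1$. It has the form
$x\mapsto\bar x+\rm const$, and (\ref{vert}) gives $\im t=0$ at the limit point.
Hence $|\im t|<\pi$ on every cell. By the mirror symmetry also
$|\pi-\im t|<\pi$.
\end{proof}

\subsection{Distinctness of the branch points. Proof of Theorem \ref{main}}

\begin{lemma}\label{comp}
Let $p,p'\in\mcm_1\cup\mcm_2$ have the same $t$, and let $\beta_1,\beta_2\ge\pi$
at both points. Suppose that $w(p')=w(p)+2\pi ij$ with $j\in\nn$, and that
$e^{w(p)}\ne1$. Then $|Z(p')|<|Z(p)|$.
\end{lemma}

\begin{proof}
If both points lie in the same $\mcm_m$, then (\ref{ineq}) gives
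$\re\eta(p')<\re\eta(p)$, and we are done.

Otherwise $p\in\mcm_1$ and $p'\in\mcm_2$ lie off the wall. Set $c=\re w(p)$. The
wall points with the given $t$ form an arc, on which
$\beta_1+\beta_2=2\pi(\ell-\nu)\geq2\pi$. By continuity this arc contains a point
$q$ of one of three kinds:
\begin{itemize}
\item[(i)] $\re w(q)=c$;
\item[(ii)] $\re w(q)>c$ and $\beta_1(q)=\pi$;
\item[(iii)] $\re w(q)<c$ and $\beta_2(q)=\pi$.
\end{itemize}
The mirror symmetry reduces (iii) to (ii). In cases (i) and (ii) we have
$\Delta\beta_1\cdot\Delta\re w\le0$ both for the pair $q,p$ and for the pair
$q,p'$. Let $\eta_m$ be the coordinate of $q$ in $\mcm_m$. Then (\ref{ineq}) and
(\ref{wall}) give
$$\re\eta(p')<\re\eta_2,\qquad
\re\eta(p)>\re\eta_1\ge\re\eta_2+\log(1+e^c).$$
Since $1+e^c\ge|1-e^{w(p)}|$, we get
$$|Z(p)|=e^{\re\eta(p)}|1-e^{w(p)}|>e^{\re\eta(p')}|1-e^{w(p)}|^2=|Z(p')|.
\qedhere$$
\end{proof}

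Let $\Omega_k$ be the set of points over $\triangle_k$ with $t=t(p_k)$. By
Proposition \ref{mono} it is a closed topological disc, and
$\omega=w-2\pi ik_0$ embeds it in the strip $0\le\im\omega\le\pi$. We identify it
with its image. The function $Z$ is holomorphic in $\omega$ near each point of
$\Omega_k$. It is not constant, since $Q_{\ell,\nu}(\cdot,\mu)$ has finitely many
roots.

\begin{lemma}\label{arcs}
The disc $\Omega_k$ contains two arcs that lie in the open strip except for their
ends:

1) an arc from $0$ to the line $\im\omega=\pi$, on which $|Z|\le1$;

2) an arc from a negative to a positive real point, on which $|Z|\ge1$.
\end{lemma}

\begin{proof}
Set $\alpha(\omega)=-\arg(1-e^\omega)$. In the open strip
$0<\alpha(\omega)<\pi-\im\omega$. In the interior of $\Omega_k$ the function
$m(\alpha_1-\alpha(\omega))$ is a branch of $\arg Z$ that vanishes at $p_k$.

Let us find the boundary points of $\Omega_k$ in the closure of its zero set.
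None has $0<\alpha_0<\pi$, by the above inequality for $\alpha$. Only one point
has $\alpha_0=\pi$, the apex of the triangle. The side $\alpha_0=0$ is mapped
homeomorphically onto a real segment. There $\omega<0$ forces $\alpha_1=0$, and
$\omega>0$ forces $\alpha_1=\pi$. So there are at most four such points. In
cyclic order they are the apex, a negative end of the segment, the point $0$, and
a positive end of the segment.

Since $p_k$ is a critical point of $Z$, at least four arcs of the zero set issue
from it. Along them $Z$ is positive and alternately increases and decreases.
Continue each arc, keeping $Z$ strictly monotone, until it reaches the boundary.
Two of the arcs cannot meet again, even at their ends. Otherwise $\im Z$ would
vanish on a Jordan curve in $\Omega_k$, and $Z$ would be constant.

Hence there are exactly four arcs, and they end at the four listed points. Along
the arc to $0$ the function $Z$ decreases, because $Z=0$ at $\omega=0$. So it
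also decreases along the opposite arc, which ends at the apex, and it increases
along the other two. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $t(p_k)=t(p_{k'})$ with $k\ne k'$ and $k_0\le k_0'$. Take the first
arc of Lemma \ref{arcs} for $k$ and the second arc for $k'$. In the
$\omega$-strip the second arc separates $0$ from the line $\im\omega=\pi$. So the
two arcs cross in the open strip. This gives interior points $p\in\Omega_k$ and
$p'\in\Omega_{k'}$ with
$$w(p')=w(p)+2\pi i(k_0'-k_0),\qquad|Z(p)|\le1\le|Z(p')| .$$
If $k_0<k_0'$, this contradicts Lemma \ref{comp}. If $k_0=k_0'$, then $p=p'$ by
Proposition \ref{mono}. This is impossible, since $\triangle_k$ and
$\triangle_{k'}$ have disjoint interiors.

So the $N$ numbers $t(p_k)$ are distinct. By Proposition \ref{strip} the numbers
$\mu^2=e^{2t(p_k)}$ are also distinct, and they lie outside $[0,+\infty)$. By
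Proposition \ref{exist} they are roots of the discriminant. As a polynomial in
$\mu^2$, the discriminant has degree $N+\delta$, and by Lemma \ref{zero} it
vanishes at $0$ to order at least $\delta$. Hence these $N$ roots are simple,
there are no other non-zero roots, and the order at $0$ is exactly $\delta$.
\end{proof}

\subsection{Smoothness, genus and monodromy. Proof of Corollary \ref{cor}}

Write $Q=Q_{\ell,\nu}$. The order of the discriminant at $\mu_0$ is the sum of
the intersection numbers of $\{Q=0\}$ and $\{\partial_\la Q=0\}$ over $\mu_0$. If
it is $1$, there is a single intersection point, and there
$\partial_\mu Q\ne0$ and $\partial^2_\la Q\ne0$. This proves Statement 1).

Let $\nu\ge1$. Suppose that $Q$ is a product of two factors of positive degrees
$\ell_1,\ell_2$ in $\la$. Their resultant has degree $\ell_1\ell_2$ in $\mu$,
since the slopes at infinity are distinct. Its square divides the discriminant,
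so it is a monomial by Theorem \ref{main}. The same theorem shows that each pair
in Lemma \ref{zero} has contact of order exactly $h$. Let
$n\le\min(\ell_1,\ell_2)$ be the number of pairs split between the two factors.
Then the order of the resultant at $0$ is at most
$$\sum_{j=1}^n(\ell-\nu+1-2j)=n(\ell-n-\nu)<\ell_1\ell_2,$$
a contradiction. So $\Gamma_{\ell,\nu}$ is irreducible.

Its normalization is unramified over $\mu=0,\infty$, by Subsection 2.2, and it
has $2N$ simple branch points. By the Riemann--Hurwitz formula the genus is
$N-\ell+1=\binom{\ell-1}2-\delta$. The monodromy group is transitive and
generated by transpositions, so it is the full symmetric group. \qed

\section{The determinantal surfaces. Proof of Theorem \ref{surf}}

It suffices to treat $S^o_{\ell,-}$. Fix $\mu\ne0$, and define a functional on
Laurent polynomials by $\mcl(z^k)=c_k$. It is invariant under $z\mapsto1/z$, and
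\begin{equation}\label{parts}
\mcl(zg')=\mu\,\mcl\bigl((z-z^{-1})g\bigr).
\end{equation}

\subsection{The parametrization}

Let $D_\ell D_{\ell+1}\ne0$. Let $\Phi$ be the monic polynomial of degree $\ell$
such that $u_k=\mcl(\Phi z^{-k})$ vanishes for $0\le k<\ell$. Then
$u_\ell=D_{\ell+1}/D_\ell\neq0$. Set
$$\Phi^*=z^\ell\Phi(1/z),\qquad p=\Phi(0),\qquad q=u_{-1}/u_\ell.$$
The monic orthogonal polynomial of degree $\ell+1$ is $z\Phi-q\Phi^*$. So
Cramer's rule gives
$$p=(-1)^\ell D'_\ell/D_\ell,\qquad q=(-1)^\ell D'_{\ell+1}/D_{\ell+1}.$$

The polynomials
$$g_1=z\Phi'-\ell\Phi+\mu(\Phi-p\Phi^*)/z,\qquad g_2=\Phi^*-p\Phi$$
have degree less than $\ell$. By (\ref{parts}), for $0\le k<\ell$ one has
$\mcl(g_1z^{-k})=\mu u_{k-1}$ and $\mcl(g_2z^{-k})=u_{\ell-k}$. Both vanish
unless $k=0$. Since $D_\ell\ne0$, it follows that $g_1=\mu qg_2$. This is the
first row of (\ref{sys}) for $Y=(\Phi,-\Phi^*)$, $\chi=p/2$, $a=sq$. The second
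row follows from the first by $z\mapsto1/z$. Hence our formulas map into
$S^o_{\ell,-}$.

We prove by induction on $\ell$ that $D_\ell,D_{\ell+1}$ are non-zero forms in
$(c_0,c_1)$ without common zeros, and that $p,q$ have degrees $\ell,\ell+1$ as
functions on $\cp^1$. We know that $D_{\ell-1}D_\ell\not\equiv0$ and that $p$ is
non-constant. For $\ell=1$ this holds because $D_0=1$ and $p=-c_1/c_0$, and for
$\ell>1$ it is part of the previous step. The Desnanot--Jacobi identity
$D_{\ell+1}D_{\ell-1}=D_\ell^2(1-p^2)$ then gives $D_{\ell+1}\not\equiv0$.

Thus $(p,q)$ is a non-constant rational map from $\cp^1$ to the $s$-fiber, which
is an irreducible curve of degree $2\ell+1$. A generic linear combination of $p$
and $q$ therefore has $2\ell+1$ times as many poles as the degree of this map.
But it has at most $\ell+(\ell+1)$ poles. So the map is birational, neither
fraction can be reduced, and the two denominators have no common zero. This
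completes the induction.

The fiber is smooth, so the map is a bijection from
$\cp^1\setminus\{D_\ell D_{\ell+1}=0\}$ onto it. A bijective morphism of smooth
complex surfaces is an isomorphism. This proves Statement 1) and the
disjointness in Statement 2).

\subsection{The removed curves and the punctures}

On polynomials of degree less than $\ell$ consider the bilinear form
$G_c(f,g)=\mcl(fgz^{1-\ell})$. It is linear in $c=(c_0,c_1)$ and has determinant
$\pm D_\ell$. By (\ref{parts}), the operator $H$ with $\nu=0$ is symmetric for
every $G_c$. Choose a basis $c,c'$ of $\cc^2$ with $G_c$ non-degenerate. Then
$K=G_c^{-1}G_{c'}$ commutes with $H$, and its eigenvalues correspond to the
zeros of $D_\ell$.

The eigenspaces of the Jacobi matrix $H$ are one-dimensional. So are those of
$K$. Indeed, a kernel of dimension two of a form in the pencil would contain a
non-zero polynomial of degree less than $\ell-1$. This would give a common zero
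of $D_{\ell-1}$ and $D_\ell$.

Hence each of $H$ and $K$ is a polynomial in the other, with coefficients locally
regular in $\mu$. This identifies $\{D_\ell=0\}$ with $\Gamma^o_{\ell,0}$ over
the $\mu$-axis, for every $\ell$. Corollary \ref{cor} with $\nu=0$ now gives
smoothness, and it gives the number of distinct zeros of $D_\ell$ and of
$D_{\ell+1}$ for each $\mu\neq0$. For real $s$ there are no multiple zeros, by
Theorem \ref{main}. Statements 2) and 3) follow. \qed

\end{document}
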